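\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Majorisation of random density operators\\ and a Page formula for monotone metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ensembles of random density operators are compared in the majorisation order. In every dimension the Bures ensemble is shown to be the unique most mixed ensemble generated by a monotone metric: it can be coupled to any other so that majorisation holds with probability one. In the same sense the Hilbert-Schmidt ensemble is more mixed than the Bures ensemble, and the entanglement of a random pure state increases with both dimensions. The limiting spectrum and average entropy are also obtained explicitly for a large class of monotone metrics.
\end{abstract}

\section{Introduction}

How are the standard ensembles of random density operators ranked by their degree of mixing? A ranking valid for all measures of mixing at once would show which ensembles are the hardest cases for extracting information by measurement. It would also remove the need for a new calculation for each entropy or entanglement measure.

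Hall \cite{hall} examined two constructions in his search for an ensemble of minimal prior knowledge. One takes the reduced state of a random pure state in $M\times N$ dimensions. He observed that its average entropy increases with $N$ when $M=2$, and showed for every $M$ that it becomes maximally mixed as $N\to\infty$. The other normalises the volume of a metric, and he derived the eigenvalue distributions for the Bures and Hilbert-Schmidt metrics. His comparison of these ensembles, and his symmetry argument for preferring the Bures ensemble, were confined to $M=2$. The Bures metric is, moreover, only one of the infinitely many monotone metrics classified by Petz \cite{petz}. Slater \cite{slater} compared several of them, again for $M=2$.

In higher dimensions, comparisons have relied on the exact solution of individual ensembles. The average entropy is known for reduced states \cite{page} and for the Bures ensemble \cite{sz,wei}, as are higher cumulants \cite{cumul}. Miller \cite{miller} found its asymptotic value for the Bogoliubov-Kubo-Mori (BKM) metric. Most recently Sohail and Wei \cite{sohail} obtained the exact BKM average. By plotting the three exact formulas they found that the averages decrease in the order Hilbert-Schmidt, Bures, BKM, and increase with a parameter describing the size of the environment.

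Two results are given here, neither of which needs an exactly solvable ensemble. The first, stated in Section 2 and proved in Sections 3 and 4, orders the entire eigenvalue distributions, in every dimension, and places the Bures ensemble at one extreme of the whole family of monotone metrics. It implies the above ranking of averages, and the same ranking for every other measure of mixing. I know of no earlier ordering of this kind for $M>2$.

The second result, in Section 5, is quantitative. It expresses the limiting spectrum and average entropy as explicit integrals, for all monotone metrics satisfying a regularity and a convexity condition.

\section{Ensembles and majorisation}

Let $\lambda_1\geq\dots\geq\lambda_M$ be the eigenvalues of a density operator, with $M\geq2$. All ensembles considered are unitarily invariant, and so are specified by a distribution on the ordered simplex. For $\alpha>-1$ define
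\begin{equation}\label{pH}
p^H_\alpha(\lambda)\propto\prod_i\lambda_i^\alpha\prod_{i<j}(\lambda_i-\lambda_j)^2 .
\end{equation}
The Hilbert-Schmidt ensemble is $p^H_0$. The distribution $p_{M,N}$ of the Schmidt coefficients of a uniformly random pure state is $p^H_{N-M}$ for $M\leq N$ \cite{lloyd}, and $p_{N,M}=p_{M,N}$. Spectra of different lengths are padded with zeros.

A monotone metric has the form \cite{petz}
\[
ds^2=\sum_{j,k}c_f(\lambda_j,\lambda_k)\,|\langle j|\delta\rho|k\rangle|^2,\qquad c_f(x,y)=\frac{1}{yf(x/y)},
\]
where $f$ is operator monotone, $f(1)=1$ and $f(t)=tf(1/t)$. Its normalised volume is the case $\alpha=-1/2$ of \cite{hall,andai}
\begin{equation}\label{pf}
p^f_\alpha(\lambda)\propto\prod_i\lambda_i^\alpha\prod_{i<j}(\lambda_i-\lambda_j)^2c_f(\lambda_i,\lambda_j).
\end{equation}
The Bures metric has $f(t)=(1+t)/2$, and its distributions are written $p^B_\alpha$. The BKM metric has $f(t)=(t-1)/\ln t$.

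The density (\ref{pf}) is normalisable if and only if
\begin{equation}\label{finite}
\int_0^1 t^\alpha f(t)^{1-M}\,dt<\infty ,
\end{equation}
which extends the qubit criterion of Andai \cite{andai}. For sufficiency, note that $(\lambda_i-\lambda_j)^2c_f(\lambda_i,\lambda_j)\leq1/f(\lambda_j)$ for $i<j$, and that $\lambda_1\geq1/M$. For necessity, let $\lambda_M\to0$ while the other eigenvalues remain separated and larger than some $\eta>0$. Concavity of $f$ then gives $f(\lambda_M/\lambda_i)\leq f(\lambda_M)/\eta$.

One further property of $f$ is needed. There is a probability measure $m$ on $[0,\infty]$ with $f(t)=\int(1+r)t(t+r)^{-1}dm(r)$ \cite{kubo}. Averaging this expression with the one for $tf(1/t)$ gives
\begin{equation}\label{hdef}
c_f(x,y)=\frac{2e^{h(\ln x/y)}}{x+y},\qquad
e^{-h(w)}=\int\frac{(1+r)^2\,dm(r)}{1+r^2+2r\cosh w}.
\end{equation}
Thus $h$ is smooth and even, with $h(0)=0$ and $h'(w)\geq0$ for $w\geq0$. It vanishes identically only for the Bures metric.

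Now let $s_k=\lambda_1+\dots+\lambda_k$. The spectrum $\lambda$ is {\it majorised} by $\lambda'$ if $s_k\leq s_k'$ for all $k$, so that $\lambda$ is the more mixed of the two \cite{marshall}. For distributions, write $p\preceq p'$ if there is a joint distribution of $(\lambda,\lambda')$, with marginals $p$ and $p'$, under which $\lambda$ is majorised by $\lambda'$ with probability one. This relation is transitive. It is also preserved under weak limits, since the ordered pairs form a compact set.

The main result is that, {\it for all $M\geq2$ and $\alpha,\alpha'>-1$,}
\begin{align}
p^B_\alpha&\preceq p^f_\alpha &&\text{for every monotone metric satisfying (\ref{finite})},\label{R1}\\
p^H_{\alpha'}&\preceq p^B_\alpha &&\text{if and only if }\alpha'\geq\alpha,\label{R2}\\
p^H_{\alpha'}&\preceq p^H_\alpha,\quad p^B_{\alpha'}\preceq p^B_\alpha &&\text{if }\alpha'\geq\alpha,\label{R3}\\
p_{M,N}&\preceq p_{M',N'} &&\text{for integers }M\geq M',\ N\geq N'.\label{R4}
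\end{align}

\section{Eigenvalue diffusions}

The joint distributions will be constructed dynamically. Each ensemble is realised as the equilibrium of a diffusion, and two such diffusions are driven by the same noise.

Consider the densities
\begin{equation}\label{adm}
p\propto\prod_i\lambda_i^\alpha\prod_{i<j}g(\lambda_i,\lambda_j)
\quad\text{on}\quad
D=\Big\{\lambda_1>\dots>\lambda_M\geq0,\ \sum_i\lambda_i=1\Big\},
\end{equation}
where $g(x,y)$ is either $(x-y)^2$ or $(x-y)^2e^{\tilde h(\ln x/y)}/(x+y)$. Here $\tilde h$ is any smooth even function which is constant outside a bounded interval. Let $\kappa\in\{2,1\}$ be the degree of homogeneity of $g$, and put
\[
F(x,y)=x\,\partial_x\ln g-\kappa/2,\qquad A=\alpha+1+\kappa(M-1)/2 .
\]
Euler's relation shows that $F$ is antisymmetric. For $p^H_\alpha$ and $p^B_\alpha$ one has
\begin{align}
A_H&=\alpha+M, & F_H&=\frac{x+y}{x-y},\label{FH}\\
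A_B&=\alpha+\frac{M+1}{2}, & F_B&=\frac{x+y}{x-y}-\frac{x-y}{2(x+y)},\label{FB}
\end{align}
and a factor $e^{\tilde h}$ adds $\tilde h'(\ln x/y)$ to $F_B$.

In the co-ordinates $\lambda_1,\dots,\lambda_{M-1}$, define the Wright-Fisher generator
\[
Lu=p^{-1}\sum_{i,j<M}\partial_i(p\,a_{ij}\partial_ju),\qquad a_{ij}=\lambda_i\delta_{ij}-\lambda_i\lambda_j .
\]
Regarding $p$ as a homogeneous function of all $M$ eigenvalues, of degree $M(A-1)$, one finds
\[
L\lambda_i=1-M\lambda_i+\lambda_i\Big(\partial_i-\sum_j\lambda_j\partial_j\Big)\ln p
=A(1-M\lambda_i)+\sum_{j\neq i}F(\lambda_i,\lambda_j).
\]
On summing over $i\leq k$ the terms with $j\leq k$ cancel. The drift of $s_k$ is therefore
\begin{equation}\label{drift}
b_k=-A\,(Ms_k-k)+\sum_{i\leq k<j}F(\lambda_i,\lambda_j),\qquad 1\leq k<M,
\end{equation}
which is smooth on $D$, including the face $\lambda_M=0$.

As shown in Appendix A, the diffusion never leaves $D$, and its distribution converges to $p$ from any initial distribution having a bounded density relative to $p$. It satisfies
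\begin{equation}\label{sde}
ds_k=b_k\,dt+\langle\sigma(s_k),dW\rangle,\qquad \sigma(s)=\sqrt2\,(1_{[0,s]}-s)\in L^2[0,1],
\end{equation}
where $W$ is a cylindrical Brownian motion on $L^2[0,1]$. Any two such diffusions can be realised with the same $W$.

This form of the noise comes from the theory of Fleming-Viot flows \cite{flows}, and the argument below follows the usual comparison method for cooperative systems \cite{geiss}. Comparisons of individual eigenvalues are familiar for Dyson's Brownian motion and related ensembles \cite{dyson}. At fixed trace one cannot order all the individual eigenvalues, and the new point is that their partial sums form a cooperative system.

Specifically, for $p^H_\alpha$ and $p^B_\alpha$,
\begin{equation}\label{coop}
\partial b_k/\partial s_l\geq0\qquad(l\neq k).
\end{equation}
To see this, write $F=2y/(x-y)+\epsilon y/(x+y)+\text{const}$, with $\epsilon=0$ or $1$. For $x>y\geq0$,
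\[
F_{xx}=\frac{4y}{(x-y)^3}+\frac{2\epsilon y}{(x+y)^3}\geq0,\qquad
F_{yy}=\frac{4x}{(x-y)^3}-\frac{2\epsilon x}{(x+y)^3}\geq0 .
\]
Since $\partial/\partial s_l=\partial/\partial\lambda_l-\partial/\partial\lambda_{l+1}$, the derivative in Eq.~(\ref{coop}) equals
\[
\sum_{j>k}[F_x(\lambda_l,\lambda_j)-F_x(\lambda_{l+1},\lambda_j)]
\quad\text{or}\quad
\sum_{i\leq k}[F_y(\lambda_i,\lambda_l)-F_y(\lambda_i,\lambda_{l+1})],
\]
for $l<k$ and $l>k$ respectively. Both sums are non-negative.

This leads to a comparison principle. {\it Let $p$ be $p^H_\alpha$ or $p^B_\alpha$, with drift $b$, and let $p'$ be any density of the form (\ref{adm}), with drift $b'$. If $b_k'\geq b_k$ on $D$ for every $k$, then $p\preceq p'$.}

For the proof, run both diffusions with the same $W$. Choose bounded initial densities, relative to $p$ and $p'$, supported in $\{s_{M-1}<1-1/(2M)\}$ and $\{s'_1>1-1/(2M)\}$ respectively. The differences $\delta_k=s_k-s'_k$ are then initially negative. Their quadratic variations satisfy
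\[
d\langle\delta_k\rangle=\|\sigma(s_k)-\sigma(s_k')\|^2dt\leq2|\delta_k|\,dt .
\]
Hence $\int_0^t1_{\delta_k>0}\,\delta_k^{-1}d\langle\delta_k\rangle$ is finite, and $\delta_k$ has no local time at zero \cite[Lemma IX.3.3]{ry}. Tanaka's formula reduces to $d\delta_k^+=1_{\delta_k>0}\,d\delta_k$.

Let $\tau_r$ be the first time that either process has a gap $\lambda_i-\lambda_{i+1}$ smaller than $1/r$. Before $\tau_r$ both lie in a compact convex subset of $D$, on which the derivatives of $b$ are bounded by some $C_r$. When $\delta_k>0$, the mean value theorem and Eq.~(\ref{coop}) give
\[
b_k(s)-b_k'(s')\leq b_k(s)-b_k(s')\leq C_r\sum_l\delta_l^+ .
\]
Thus $y(t)=\sum_k\mathbb E\,\delta_k^+(t\wedge\tau_r)$ satisfies $y(t)\leq MC_r\int_0^ty$, and so vanishes by Gronwall's inequality. Both paths are continuous in $D$, so $\tau_r\to\infty$. Therefore $\lambda(t)$ is majorised by $\lambda'(t)$ at all times. Any weak limit point of their joint distribution as $t\to\infty$ has marginals $p$ and $p'$, and the principle follows.

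\section{Finite-dimensional comparisons}

Each of Eqs.~(\ref{R1})--(\ref{R4}) now reduces to an inequality between drifts. Since $Ms_k-k\geq0$, the drift (\ref{drift}) decreases as $\alpha$ increases. This proves Eq.~(\ref{R3}).

For Eq.~(\ref{R1}), take a smooth non-increasing function $\eta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
\[
h_R(w)=\int_0^{|w|}h'(v)\,\eta(v/R)\,dv .
\]
Let $p_R$ be the density (\ref{adm}) with $\tilde h=h_R$. Its drift exceeds the Bures drift by
\[
\sum_{i\leq k<j}h_R'(\ln\lambda_i/\lambda_j)\geq0,
\]
so $p^B_\alpha\preceq p_R$. As $R\to\infty$, $h_R$ increases to $h$. By Eq.~(\ref{hdef}) and monotone convergence, $p_R\to p^f_\alpha$ in total variation, which proves Eq.~(\ref{R1}).

For Eq.~(\ref{R2}), first take $\alpha'=\alpha$. From Eqs.~(\ref{FH})--(\ref{drift}),
\[
2(b^B_k-b^H_k)=(M-1)(Ms_k-k)-\sum_{i\leq k<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
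\]
Put $a=s_k/k$. For each $j>k$ one has $1\leq(M-1)a+\lambda_j\leq(M-1)(a+\lambda_j)$. As $(x-y)/(x+y)$ is concave in $x$, it follows that
\[
\sum_{i\leq k<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}
\leq k\sum_{j>k}\frac{a-\lambda_j}{a+\lambda_j}
\leq(M-1)\,k\sum_{j>k}(a-\lambda_j)=(M-1)(Ms_k-k).
\]
Thus $p^H_\alpha\preceq p^B_\alpha$, and Eq.~(\ref{R3}) extends this to $\alpha'\geq\alpha$. Conversely, majorisation forces the more mixed spectrum to have the larger value of $\lambda_M$. The probability that $\lambda_M<\varepsilon$ is of exact order $\varepsilon^{\alpha'+1}$ under $p^H_{\alpha'}$ and $\varepsilon^{\alpha+1}$ under $p^B_\alpha$. Hence $\alpha'\geq\alpha$ is necessary.

For Eq.~(\ref{R4}) it suffices, by symmetry and transitivity, to show for $M\leq N$ that $p_{M,N+1}\preceq p_{M,N}$ and $p_{M,N}\preceq p_{M-1,N}$. The first is a case of Eq.~(\ref{R3}). The second is trivial for $M=2$.

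For $M>2$, the diffusion for $p_{M-1,N}$ has a positive exponent $\alpha$, so its smallest eigenvalue never vanishes (Appendix A). With $\lambda_M'=0$ appended it is a process in $D$ obeying Eq.~(\ref{sde}), where $s'_{M-1}\equiv1$ and $b'_{M-1}=0$. Both ensembles have $A=N$, and $F_H(x,0)=1$. At every point visited by this process one therefore has
\[
b_k'-b_k=Ns_k-k\geq0 .
\]
The proof of the comparison principle applies unchanged, and Eq.~(\ref{R4}) follows.

Taken together, the results give the chain
\begin{equation}\label{chain}
\dots\preceq p_{M,M+1}\preceq p_{M,M}=p^H_0\preceq p^B_{-1/2}\preceq p^f_{-1/2}
\end{equation}
in every dimension. Every measure of mixing, meaning every Schur-concave function of the spectrum, is stochastically decreasing along this chain. This covers all tail probabilities and quantiles of all R\'enyi entropies. If $N$ is allowed to be real, Eq.~(\ref{R2}) shows that $p_{M,N}$ is more mixed than the Bures ensemble precisely when $N\geq M-1/2$. For $M=2$ the two ensembles are known to coincide at this threshold \cite{osz}.

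By Nielsen's theorem \cite{nielsen}, the coupling also has an operational meaning. A purification of each sample can be converted with certainty, by local operations and classical communication, into a purification of its partner further along the chain. In contrast, two independent samples from $p_{M,N}$ are typically incomparable in large dimensions \cite{jkm}.

The Bures ensemble is the {\it unique} extreme case among monotone metrics. For any other metric $h\not\equiv0$, so the ratio $p^f_\alpha/p^B_\alpha$ is not constant, and the coupled spectra differ with positive probability. The entropy $S=-\sum_i\lambda_i\ln\lambda_i$ is strictly Schur-concave. Using the exact Bures average \cite{wei}, every other monotone metric of finite volume therefore satisfies
\begin{equation}\label{Sbound}
\langle S\rangle_f<\langle S\rangle_B=\psi(M^2/2+1)-\psi(M+1/2),
\end{equation}
where $\psi$ is the digamma function.

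Finally, consider any measurement with finitely many outcomes on one copy of the system. Its outcome entropy, averaged over the eigenbasis of $\rho$, is a concave symmetric function of $\lambda$, and hence is Schur-concave. The average state is $\hat1/M$ for every ensemble. The mutual information between the state and the outcome therefore increases along the chain (\ref{chain}). Among monotone metrics, the Bures ensemble is the worst case for {\it every} such measurement, in every dimension.

Hall listed this worst-case property among the roles of a minimal-knowledge ensemble \cite{hall}. Slater \cite{slater} uses a different criterion, under which qubit priors concentrated on purer states count as less informative. The present results fix the ranking by mixing, and do not decide between these interpretations.

\section{Large-dimensional limit}

It remains to ask how far below the bound (\ref{Sbound}) a given metric lies. Take $\alpha=-1/2$. Suppose that $f(0)>0$, and that
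\begin{equation}\label{Kdef}
K(w)=\ln\frac{f(e^{-|w|})}{f(0)\,(1-e^{-|w|})^2}
\end{equation}
is convex for $w>0$. The latter condition holds, for example, whenever $\ln f(e^w)$ is convex. Define
\begin{align}
\Phi(t)&=1+2\int_0^\infty(1-\cos tw)K''(w)\,dw,\label{Phi}\\
\ln\phi(z)&=\frac1\pi\int_0^\infty\frac{z\ln\Phi(t)}{z^2+t^2}\,dt\qquad(z>0).\label{phi}
\end{align}
As shown in Appendix B, {\it the empirical distribution of the numbers $M\lambda_i$ then converges weakly, in probability, to the compactly supported distribution $\nu$ with moments}
\begin{equation}\label{mom}
\int x^z\,d\nu(x)=\frac{[2\phi(1)]^z}{(1+z)\,\phi(z)}\qquad(z>0).
\end{equation}
{\it Moreover $\langle S\rangle_f=\ln M-C_f+O(\sqrt{\ln M/M})$, where}
\begin{equation}\label{Cf}
C_f=\ln2-\frac12+\frac2\pi\int_0^\infty\frac{\ln\Phi(t)}{(1+t^2)^2}\,dt .
\end{equation}
The method is Wiener-Hopf factorisation in logarithmic variables, which Forrester, Liu and Zinn-Justin \cite{flz} applied to particular interactions leading to Raney densities. Here $\Phi-1$ is recognised as the exponent of a L\'evy process. This supplies the positivity needed to treat a general interaction.

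To evaluate examples, put $r_a(t)=\pi at/\sinh(\pi at)$. A term $-\ln(1-e^{-\theta w})$ in $K$ contributes $\pi t\coth(\pi t/\theta)-\theta$ to $\Phi$. The product formula for $\sinh$ gives
\[
\frac2\pi\int_0^\infty\frac{\ln r_a(t)}{(1+t^2)^2}\,dt=J(a):=\ln\Gamma(1+a)-a\psi(1+a).
\]
For the Bures metric,
\[
\Phi=\frac{\pi t\,(2\cosh\pi t-1)}{\sinh\pi t}=\frac{r_1^2\,r_{3/2}}{r_{1/2}\,r_3},
\]
and Eq.~(\ref{Cf}) returns the known value $C_f=\ln2$ \cite{sz}.

The Wigner-Yanase-Dyson metrics \cite{wyd}, with $0<\theta<1$ and $\bar\theta=1-\theta$, have
\[
f(t)=\frac{\theta\bar\theta\,(t-1)^2}{(t^\theta-1)(t^{\bar\theta}-1)},\qquad
K(w)=-\ln(1-e^{-\theta w})-\ln(1-e^{-\bar\theta w}).
\]
They give Muttalib-Borodin ensembles \cite{fw} in the variables $\lambda_i^\theta$. Here $\Phi=r_{1/\theta}\,r_{1/\bar\theta}/r_{1/(\theta\bar\theta)}$, so that
\[
C_f=\ln2-\tfrac12+J(1/\theta)+J(1/\bar\theta)-J(1/(\theta\bar\theta)).
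\]
The Wigner-Yanase case $\theta=1/2$ gives $C_f=11/6-\ln3$. As $\theta\to0$ the constant tends to $\gamma+\ln2-1/2$, where $\gamma$ is Euler's constant. This agrees with Miller's BKM value \cite{miller}, although the BKM metric itself has $f(0)=0$ and is not covered by Appendix B.

For the power means $f(t)=[(1+t^\theta)/2]^{1/\theta}$, with $0<\theta\leq1$, one finds $\Phi=2\pi t\coth\pi t-r_{1/\theta}$. Hence $C_f$ increases continuously from $\ln2$ to $(1+\ln2)/2$ as $\theta$ decreases from $1$ to $0$.

Two questions are left open. One is the limiting spectrum when $K$ is not convex. The other is to determine which pairs of monotone metrics, neither of them the Bures metric, are ordered by $\preceq$.

\appendix
\section*{Appendix A}

To construct the diffusions of Section 3, let $u$ and $v$ be smooth functions with compact support in $D$. Their supports may meet the face $\lambda_M=0$. The flux near this face is $O(\lambda_M^{\alpha+1})$, so integration by parts gives
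\[
{\cal E}(u,v):=\int\sum_{i,j}a_{ij}\,\partial_iu\,\partial_jv\;p=-\int v\,(Lu)\,p .
\]
Hence $\cal E$ is closable on $L^2(D,p)$. Its closure is a regular, strongly local Dirichlet form. There is therefore an associated $p$-symmetric diffusion, whose generator extends $L$ \cite[Ch.~7]{fot}.

Such a form is recurrent, and the diffusion has infinite lifetime, if there are functions in its domain which tend to $1$ while their energies tend to $0$ \cite[Sec.~1.6]{fot}. Take a smooth step function $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put
\[
\chi_\varepsilon=\prod_{i<M}\chi\big((\lambda_i-\lambda_{i+1})/\varepsilon\big).
\]
The squared gradient of $\lambda_i-\lambda_{i+1}$, measured with $a$, is at most $\lambda_i+\lambda_{i+1}$. Every density (\ref{adm}) obeys
\[
(\lambda_i+\lambda_{i+1})\,p\leq C(\lambda_i-\lambda_{i+1})^2\prod_j\lambda_j^\alpha .
\]
Consequently
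\[
{\cal E}(\chi_\varepsilon,\chi_\varepsilon)\leq C'\sum_i\int_{\lambda_i-\lambda_{i+1}<2\varepsilon}\prod_j\lambda_j^\alpha\longrightarrow0 ,
\]
and the paths remain in $D$ for all time. If $\alpha>0$, an extra factor $\chi(\lambda_M/\varepsilon)$ costs only $O(\varepsilon^\alpha)$ in energy. The same construction can then be made with the face $\lambda_M=0$ deleted from $D$.

The interior of $D$ is connected and $a$ is positive definite there, so functions of zero energy are constant. By the spectral theorem, any bounded initial density relative to $p$ converges to $1$ in $L^2(D,p)$.

Applying $L$ to localised versions of $s_k$ and $s_ks_l$ shows that the processes $s_k-\int b_k\,dt$ are continuous local martingales, with covariation rates
\[
2[\min(s_k,s_l)-s_ks_l]=\langle\sigma(s_k),\sigma(s_l)\rangle .
\]
The martingale representation theorem \cite[Thm.~8.2]{dpz} yields Eq.~(\ref{sde}) on an extended probability space. Given two such solutions, take them to be conditionally independent given a common $W$. This is the Yamada-Watanabe construction \cite{yw}: $W$ remains a Brownian motion for the joint filtration, and both equations continue to hold.

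\section*{Appendix B}

To derive Eqs.~(\ref{mom}) and (\ref{Cf}), the equilibrium measure is found first, and concentration about it is then proved. The second step uses the standard method of expanding the energy about equilibrium, as for Coulomb gases \cite{chm}. Constants $C$ may depend on $f$, but not on $M$.

The function $K$ is non-negative and tends to zero at infinity, and $K''(w)\sim2/w^2$ as $w\to0$. Convexity therefore gives
\begin{equation}\label{tri}
K(w)=\int_0^\infty(a-|w|)^+K''(a)\,da .
\end{equation}
Consider the symmetric pure-jump L\'evy process with jump density $K''(|w|)$, whose characteristic exponent is $\Phi-1$. Let $Y$ be its supremum up to an independent exponential time of mean one. The Wiener-Hopf factorisation \cite{wh} states that $\mathbb Ee^{-zY}=1/\phi(z)$, where $\phi$ is given by Eq.~(\ref{phi}) and extends to ${\rm Re}\,z\geq0$ with
\[
\phi(it)\phi(-it)=\Phi(t),\qquad \phi(z)=1+\int_0^\infty(1-e^{-zy})\,\Pi(dy)
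\]
for a positive measure $\Pi$. There is no linear term in $\phi$, because $\Phi(t)=o(t^2)$.

Let $Z$ be the sum of $Y$ and an independent exponential variable of mean one. Its distribution $\mu$ is supported on $[0,\infty)$ and has density at most $1$. Put $\beta=2\phi(1)$, and let $\nu$ be the distribution of $\beta e^{-Z}$. Then $\nu$ has the moments (\ref{mom}). Define
\[
V(u)=\int[\min(u,v)+K(u-v)]\,d\mu(v),\qquad U(u)=\beta e^{-u}+2V(u).
\]
The convolution $K*\mu$ is bounded and continuous. Hence $V$ is continuous, and $V(u)=o(u)$ as $u\to+\infty$.

By Eq.~(\ref{tri}), the Fourier transform of the distribution $-V''$ is
\[
\Phi(t)\,\mathbb Ee^{itZ}=\frac{\phi(it)}{1-it}.
\]
With $e(u)=e^{-u}1_{u>0}$, it follows that $-V''$ is the integrable function
\[
q(u)=e(u)+\int[e(u)-e(u+y)]\,\Pi(dy).
\]
Now $q(u)=\phi(1)e^{-u}$ for $u>0$, and $q(u)\leq0$ for $u<0$. Thus $U''=\beta e^{-u}-2q$ is non-negative, and vanishes for $u>0$. So $U$ is convex, and is affine and $o(u)$ on the positive half-line. For some constant $U_0$, therefore,
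\begin{equation}\label{EL}
U=U_0\ \text{ on }[0,\infty),\qquad U\geq U_0\ \text{ on }\mathbb R .
\end{equation}
In particular $\mathbb E\min(u,Z)\leq V(u)\leq U_0/2$ for $u\geq0$, so $\mathbb EZ<\infty$.

To pass to finite $M$, let $T$ be an independent gamma variable with shape $M^2/2$ and rate $M/2$. Put $x_i=T\lambda_i=\beta e^{-u_i}$, with labels in random order, and let $\mu_M$ be the empirical distribution of the $u_i$. By homogeneity the $x_i$ have the density (\ref{pf}) on $(0,\infty)^M$, multiplied by $e^{-M\sum x_i/2}$. Since
\[
(x-y)^2c_f(x,y)=\max(x,y)\,e^{-K(\ln x/y)}/f(0),
\]
the $u_i$ have density ${\cal Z}^{-1}e^{-M^2H/2}$ on $\mathbb R^M$, with
\[
H=\int\beta e^{-u}d\mu_M+\iint\min(u,v)\,d\mu_M\,d\mu_M+\frac1{M^2}\sum_{i\neq j}K(u_i-u_j).
\]
Let $I=U_0-\int V\,d\mu$. The average of $H$ over $\mu^{\otimes M}$ is at most $I+\mathbb EZ/M$. As $\mu$ has density at most $1$, Jensen's inequality gives
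\begin{equation}\label{Zlow}
{\cal Z}\geq\exp(-M^2I/2-CM).
\end{equation}

For a lower bound on $H$, let $K_M$ be the part of the integral (\ref{tri}) with $a>1/M$. It is a positive definite kernel, being a mixture of triangle functions. It satisfies
\[
0\leq K_M\leq K,\qquad K_M(0)\leq C\ln M,\qquad \|K-K_M\|_1\leq C/M .
\]
Using positive definiteness on $\mu_M-\mu$, and the bound on the density of $\mu$, one obtains
\[
\frac1{M^2}\sum_{i\neq j}K(u_i-u_j)\geq2\int K*\mu\,d\mu_M-\int K*\mu\,d\mu-\frac{C\ln M}{M}.
\]
Let $G_M(u)$ and $G(u)$ be the masses of $(u,\infty)$ under $\mu_M$ and $\mu$. The quadratic form of $\min(u,v)$ on $\mu_M-\mu$ equals $\|G_M-G\|_2^2$. Therefore
\begin{equation}\label{Hlow}
H\geq I+\Xi-\frac{C\ln M}{M},\qquad \Xi=\int(U-U_0)\,d\mu_M+\|G_M-G\|_2^2 ,
\end{equation}
where both terms of $\Xi$ are non-negative by Eq.~(\ref{EL}).

The values of $G_M$ are multiples of $1/M$. For $u>0$, treating the cases $G_M\leq2G$ and $G_M>2G$ separately gives $(G_M-G)^2\geq(G_M-2G)/(4M)$. For $u<0$ one has $G=1$ and $(1-G_M)^2\geq(1-G_M)/M$. Integration yields
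\[
\Xi\geq\frac{1}{4M^2}\sum_i|u_i|-\frac{\mathbb EZ}{2M},
\]
and hence $\int e^{-M^2\Xi/4}\,d^Mu\leq e^{CM}$. Together with Eqs.~(\ref{Zlow}) and (\ref{Hlow}) this implies $\mathbb Ee^{M^2\Xi/4}\leq e^{CM\ln M}$. By Jensen's inequality,
\begin{equation}\label{Xi}
\mathbb E\,\Xi\leq C\ln M/M .
\end{equation}
Thus $\mu_M\to\mu$ weakly in probability. Since $T/M\to1$, the empirical distribution of the $M\lambda_i$ converges to $\nu$.

For the entropy, use $TS=T\ln T-\sum_ix_i\ln x_i$ and the independence of $T$ and $S$. With $x=\beta e^{-u}$, this gives
\begin{equation}\label{Sx}
\langle S\rangle_f=\psi(M^2/2+1)-\ln(M/2)-\mathbb E\int x\ln x\,d\mu_M .
\end{equation}
The first two terms sum to $\ln M+O(M^{-2})$. For $u<0$ one has $V(u)\geq u$, so there is a constant $R>\max(\beta,1)$ such that $U-U_0\geq x/2$ for $x\geq R$.

Write $x\ln x=g_1+g_2$, where $g_1=x\ln x$ for $x\leq R$ and $g_1=R\ln R$ for $x>R$. The derivative of $g_1$ with respect to $u$ is square integrable. Integrating by parts,
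\[
\Big|\int g_1\,d(\mu_M-\mu)\Big|\leq C\|G_M-G\|_2\leq C\sqrt\Xi .
\]
The function $g_2$ is non-negative and vanishes on the support of $\mu$. Since $x_i\leq T$, its integral against $\mu_M$ is at most $4\Xi\ln M$ when $T\leq M^2$. Otherwise it is at most $T^2/M\leq T^4/M^5$. Equation (\ref{Xi}) and $\mathbb ET^4=O(M^4)$ therefore give
\[
\mathbb E\int x\ln x\,d\mu_M=\int x\ln x\,d\nu+O(\sqrt{\ln M/M}).
\]
Finally, differentiating Eq.~(\ref{mom}) at $z=1$ gives
\[
\int x\ln x\,d\nu=\ln2-\frac12+\ln\phi(1)-\frac{\phi'(1)}{\phi(1)} .
\]
By Eq.~(\ref{phi}) this is the constant $C_f$ of Eq.~(\ref{Cf}), and substitution in Eq.~(\ref{Sx}) completes the proof.

\end{document}
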